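# A short proof of the deviation theorem for generalized tiling billiards in cyclic polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jay proved that, in an open set of parameters, typical generalized tiling billiard trajectories in a cyclic $N$-gon deviate polynomially from their asymptotic direction. The exponent is $\theta_2/\theta_1$ for odd $N\ge5$, and either $\theta_2/\theta_1$ or $\theta_3/\theta_1$ for even $N$. We give a short proof, uniform in $N$, in which one identity replaces the matrix and determinant computations. It also shows that the exponent is always $\theta_2/\theta_1$.

## 1. Introduction

Let $P$ be a convex $N$-gon inscribed in a circle, with $N\ge5$. A *trajectory* starts at an interior point $p_0$ of $P_0=P$ and moves in a straight line inside each tile. When it reaches a side of $P_{n-1}$, at a point $p_n\in\mathbb C$, it enters the tile $P_n$ obtained from $P_{n-1}$ by the half-turn about the midpoint of that side. It is refracted so that the side bisects the angle between the incoming and outgoing segments. Tiles may overlap, and only the current tile matters. A trajectory stops if it hits a vertex, and we consider only infinite trajectories.

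Let $a_1,\dots,a_N$ be the lengths of the successive arcs cut off by the sides, with $a_N$ the longest. Put $d=N-1$ and $a=(a_1,\dots,a_d)$, and normalize so that $a_1+\dots+a_d=1$. The first segment of the trajectory extends to a chord, which cuts off an arc of length $\tau$. Following Jay [J], we assume
$$1<\tau<a_N. \tag{C}$$
This condition does not depend on which of the two arcs is measured.

Let $\theta_1>\theta_2\ge\theta_3\ge\cdots$ be the Lyapunov exponents of the Zorich cocycle for the permutation $(d,\dots,2,1)$, and put $\nu=\theta_2/\theta_1$. Then $0<\nu<1$ by [Z1] and [F].

**The known result.** The main theorem of [J] states the following for almost every $P$ and every trajectory satisfying (C). The drift $m=\lim p_n/n$ exists and is nonzero, the trajectory does not stay at bounded distance from the line $\mathbb Rm$, and
$$\limsup_{n\to\infty}\frac{\log|p_n-nm|}{\log n}=\begin{cases}\theta_2/\theta_1&\text{if $N$ is odd,}\\ \theta_2/\theta_1\ \text{ or }\ \theta_3/\theta_1&\text{if $N$ is even.}\end{cases}$$
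I know of no other proof and no sharper version. We prove the following stronger statement.

**Theorem 1.** *Let $N\ge5$. For almost every $a$ and all but finitely many $a_N>1$, every trajectory satisfying (C) has a drift $m=\lim p_n/n\neq0$, and*
$$\limsup_{n\to\infty}\frac{\log|p_n-nm|}{\log n}=\limsup_{n\to\infty}\frac{\log\operatorname{dist}(p_n,\mathbb Rm)}{\log n}=\nu .$$
*In particular, this holds for almost every $P$.*

By [B], the exponent is $1/3$ for pentagons and $1/2$ for hexagons.

**What is new.** We keep Jay's strategy: write the transverse displacement as a Birkhoff sum, vary $a_N$ analytically, and apply Zorich's deviation theorem. The difficulty is to show that the function being summed avoids an unknown Oseledets subspace.

In [J, §5] this is done by bounding the rank of an $(N-1)\times\binom N2$ matrix through column operations and a determinant expansion, with separate treatment of $N=5$, odd $N$ and even $N$. Identity (3) below replaces all of this, and it also excludes $\theta_3/\theta_1$. A separate analytic argument for $m\ne0$ is replaced by convexity.

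The proof is in Sections 3 and 4. It uses no result of [J], and its only input is the one recalled in Section 2, which [J] also uses. The appendices are optional. Appendix A derives that input from the Lyapunov spectrum, and Appendix B treats Jay's companion result on self-similar parameters.

## 2. Zorich's theorem

Put $t_j=a_1+\dots+a_j$, so that $0=t_0<\dots<t_d=1$. Let $T$ be the exchange of the intervals $I_k=[t_{k-1},t_k)$ that reverses their order:
$$Tx=x+1-t_{k-1}-t_k\qquad(x\in I_k).$$
We identify $\varphi\in\mathbb C^d$ with the function equal to $\varphi_k$ on $I_k$. Its mean is $a\cdot\varphi=\sum_k a_k\varphi_k$, and its Birkhoff sums are $S_n\varphi(x)=\sum_{0\le j<n}\varphi(T^jx)$.

The intersection matrix of $T$ is $\Omega_{kj}=\operatorname{sgn}(j-k)$. Put
$$H=\Omega\,\mathbb R^d,\qquad H_a=\{\varphi\in H:\ a\cdot\varphi=0\}.$$
The space $H$ represents the absolute cohomology of a suspension of $T$, and it carries all the nonzero Lyapunov exponents.

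**Theorem Z** (Zorich [Z2, Z3], with $\theta_2>0$ by Forni [F]). *For almost every $a$ there is a proper linear subspace $E_a\subsetneq H_a$, depending measurably on $a$, with the following property. For every $\varphi\in\mathbb R^d$ of mean zero and every $x\in[0,1)$,*
$$\limsup_{n\to\infty}\frac{\log|S_n\varphi(x)|}{\log n}\le\nu,$$
*with equality if $\varphi\in H_a\setminus E_a$.*

## 3. The trajectory is a Birkhoff sum

The reduction to an interval exchange is due to [BDFI] for triangles, and the form below is Jay's. We give a direct proof.

Theorem 1 is unaffected by similarities of the plane. So put $L=1+a_N$ and $s=2\pi/L\in(0,\pi)$, and parametrize the circumcircle by $t\mapsto e^{ist}$, $t\in\mathbb R/L\mathbb Z$. The vertices of $P$ are
$$z_j=e^{ist_j},\qquad 0\le j\le d.$$
For $k\le d$, side $k$ is $[z_{k-1},z_k]$. The *long side* is $[z_d,z_0]$.

A segment cannot leave a tile through the side by which it entered. After discarding the first segment if necessary, we may therefore assume that the first side crossed is not the long one.

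Define $f\in\mathbb C^d$ and its mean $\mu$ by
$$f_k=z_{k-1}+z_k-z_0-z_d,\qquad \mu=a\cdot f. \tag{1}$$
The vector $f_k/2$ goes from the midpoint of the long side to the midpoint of side $k$. By convexity, all these vectors lie in one open half-plane bounded by a line through $0$. Hence $\mu\ne0$.

**Lemma 2.** *Under (C), there is $x\in[0,1)$ such that*
$$|p_n-S_{\lfloor n/2\rfloor}f(x)|\le1\qquad\text{for all }n. \tag{2}$$

*Proof.* Carry each segment back to $P$ by undoing the half-turns, and extend it to an oriented chord. The chord leaves $P$ through the side whose arc contains its head.

Suppose a chord runs from $x-\tau$ to $x$ and leaves through the side with arc $(\alpha,\beta)$. Refraction reflects its line in that side and reverses its orientation. This reflection, followed by the half-turn about the midpoint of the side, is the reflection in the perpendicular bisector of the side. The latter preserves the circle and acts on it by $t\mapsto\alpha+\beta-t$. So the next chord runs from $x'-\tau$ to $x'$, where
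$$x'=\alpha+\beta+\tau-x.$$

If $x\in(t_{k-1},t_k)$, then $x'\in(\tau,1+\tau)\subset(1,L)$ by (C). The next side crossed is therefore the long one, and the following head is
$$x''=1+L+\tau-x'\equiv x+1-t_{k-1}-t_k=Tx\pmod L.$$

The half-turns about the midpoints of side $k$ and of the long side are $R_k(z)=z_{k-1}+z_k-z$ and $R(z)=z_0+z_d-z$. These two crossings thus lead from $P$ to $R_kR(P)=P+f_k$. By induction, $P_{2n}=P+S_nf(x)$, where $x$ is the first head. This tile contains $p_{2n}$ and $p_{2n+1}$, and $P$ lies in the closed unit disc. ∎

## 4. Proof of Theorem 1

Fix $a$ and let $s$ vary. The map $T$ and the spaces $H_a$ and $E_a$ do not change. Displacement transverse to $\mu$ is measured by
$$h_s=\operatorname{Im}(\bar\mu f)\in\mathbb R^d .$$

**Lemma 3.** *We have $h_s\in H_a$ for every $s$. If the differences $t_k-t_j$ $(j<k)$ are distinct, then any proper subspace $E\subsetneq H_a$ contains $h_s$ for only finitely many $s\in(0,\pi)$.*

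*Proof.* Regard (1) as a linear expression in $z_0,\dots,z_d$:
$$f=\Omega\,(z_0-z_1,\ \dots,\ z_{d-1}-z_d)^{\mathsf T}=\sum_{j=0}^d z_jv_j .$$
The coefficient vectors $v_j$ are real and independent of $s$. They span $H$, because taking successive differences maps $\mathbb R^{d+1}$ onto $\mathbb R^d$.

Put $\mu_j=a\cdot v_j$, so that $\mu=\sum_j\mu_jz_j$. Since $\operatorname{Im}(\bar z_jz_k)=\sin(s(t_k-t_j))$,
$$h_s=\sum_{j<k}\sin\big(s(t_k-t_j)\big)\,\big(\mu_jv_k-\mu_kv_j\big). \tag{3}$$

The vectors $\mu_jv_k-\mu_kv_j$ lie in $H_a$, and hence so does $h_s$. They also span $H_a$. Indeed, some $\mu_j$ is nonzero because $\mu\neq0$, and if $\varphi=\sum_kc_kv_k$ has mean zero, then
$$\mu_j\varphi=\sum_kc_k(\mu_jv_k-\mu_kv_j).$$

Choose a linear form $\xi$ that vanishes on $E$ but not on $H_a$. By (3), $\xi(h_s)$ is a nontrivial linear combination of sines with distinct positive frequencies. It is therefore a nonzero entire function of $s$, and has finitely many zeros in $[0,\pi]$. ∎

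*Proof of Theorem 1.* The differences $t_k-t_j$ are distinct for $a$ outside finitely many hyperplanes. So for almost every $a$, Theorem Z applies and Lemma 3 gives $h_s\in H_a\setminus E_a$ for all but finitely many $s$, that is, for all but finitely many $a_N$. The set $\{(a,s):h_s\in E_a\}$ is measurable, so it is null by Fubini's theorem.

Fix such parameters and put $m=\mu/2\ne0$. By (2),
$$p_n-nm=S_{\lfloor n/2\rfloor}(f-\mu)(x)+O(1),$$
$$\operatorname{dist}(p_n,\mathbb Rm)=|\mu|^{-1}\,\big|S_{\lfloor n/2\rfloor}h_s(x)\big|+O(1).$$
Apply Theorem Z to $h_s$ and to the real and imaginary parts of the mean-zero function $f-\mu$. This gives
$$\nu=\limsup_{n\to\infty}\frac{\log\operatorname{dist}(p_n,\mathbb Rm)}{\log n}\le\limsup_{n\to\infty}\frac{\log|p_n-nm|}{\log n}\le\nu .$$
Since $\nu<1$, we also have $p_n/n\to m$. ∎

**Remark.** The coefficient vectors in (3) span a space of dimension $\operatorname{rank}\Omega-1$. This is $N-2$ for odd $N$ and $N-3$ for even $N$, so the rank bound in [J] cannot be improved. The even case is settled by identifying the span as $H_a$, which carries the exponent $\theta_2$.

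## Appendix A. Theorem Z from the Lyapunov spectrum

We include the standard tower argument (compare [Z2, Z3, MMY, DHL]) so that the exact form of Theorem Z used above, including "every $x$", can be checked.

Rauzy–Veech induction, or any acceleration of it, gives intervals $[0,1)=J_0\supset J_1\supset\cdots$. The first return map of $T$ to $J_l$ exchanges $d$ subintervals. The visits of the orbit of $x$ to $J_l$ cut the time axis $\mathbb Z$ into *$l$-blocks*. The *type* of a block is the subinterval in which it starts.

An $(l+1)$-block of type $k$ consists of $l$-blocks. Let $(A_l)_{kj}$ be the number of those that have type $j$, and put $B_l=A_{l-1}\cdots A_0$. The sum of $\varphi$ over an $l$-block of type $k$ is $(B_l\varphi)_k$. We use the sup norm and its operator norm, so the longest type of $l$-block has length $\|B_l\|$.

Given $q\geq 1$, call $l$ *good* if all entries of $A_{l+q-1}\cdots A_l$ are positive. Then every $(l+q)$-block contains $l$-blocks of all types.

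**Lemma 4.** *If $l_-$ and $l_+$ are good and $2\|B_{l_-+q}\|\le n<\|B_{l_+}\|$, then for all $x$ and all $\varphi\in\mathbb C^d$,*
$$\tfrac12\|B_{l_-}\varphi\|\ \le\ \max_{j\le n}|S_j\varphi(x)|\ \le\ 2\sum_{l<l_++q}\|A_l\|\,\|B_l\varphi\| .$$

*Proof.* The time interval $[0,n)$ contains a whole $(l_-+q)$-block, and hence $l_-$-blocks of all types. The sum over such a block is a difference of two sums $S_j\varphi(x)$ with $j\le n$. This gives the lower bound.

For the upper bound, split $[0,j)$ into blocks of the highest possible levels. Every $(l_++q)$-block has length at least $\|B_{l_+}\|>n$, so only levels $l<l_++q$ occur. The pieces of level $l$ lie in the $(l+1)$-blocks that meet $[0,j)$ without being contained in it. There are at most two such blocks, and so at most $2\|A_l\|$ pieces of level $l$. ∎

*Proof of Theorem Z.* We use Zorich's acceleration and the following published facts.

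- The renormalization map has an ergodic invariant probability measure, equivalent to Lebesgue measure, for which $\log\|A_0\|$ is integrable [Z1].
- The Lyapunov exponents of $B_l$ on $H$ are $\pm\theta_1,\dots,\pm\theta_g$, where $g=\lfloor d/2\rfloor$. Any remaining exponent on $\mathbb R^d$ is zero, and $\theta_1>\theta_2$ [Z1]. Moreover $\theta_2>0$ [F].
- Almost surely, some $B_q$ has only positive entries [MMY, §1.2.4].

By the theorems of Birkhoff and Oseledets, for a suitable $q$ and almost every $a$, the good integers have positive density, $\log\|A_l\|=o(l)$, and $\log\|B_l\|\sim\theta_1l$. The ratio of consecutive good integers then tends to $1$. So in Lemma 4 we may take $l_\pm\sim(\log n)/\theta_1$.

Let $\varphi$ have Lyapunov exponent $\theta$. Lemma 4 shows, uniformly in $x$, that $\max_{j\le n}|S_j\varphi(x)|$ equals $n^{\theta/\theta_1+o(1)}$ if $\theta>0$, and is at most $n^{o(1)}$ otherwise. In the first case it follows that $\limsup\log|S_n\varphi(x)|/\log n=\theta/\theta_1$.

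The vectors of exponent at most $\theta_2$ form a hyperplane of $\mathbb R^d$. Their Birkhoff sums are uniformly $o(n)$, so integrating in $x$ shows that this is the mean-zero hyperplane. This proves the upper bound.

Let $E_a$ be the Oseledets subspace of vectors in $H$ of exponent less than $\theta_2$. It is a proper subspace of $H_a$ because $\theta_2$ occurs on $H$. Every vector of $H_a\setminus E_a$ has exponent exactly $\theta_2$, which gives the equality. ∎

## Appendix B. Self-similar parameters

**Theorem 5** (compare [J, §6]). *Let $M$ be the matrix of a loop in the Rauzy diagram based at $(d,\dots,1)$. Assume that $M$ is primitive and that its eigenvalues, listed with multiplicity by decreasing modulus, satisfy $|\lambda_2|>\max(1,|\lambda_3|)$. Let $a$ be its normalized Perron eigenvector, and put $\rho=\log|\lambda_2|/\log\lambda_1$.*

*For all but finitely many $a_N>1$, there are $c,C>0$ such that every trajectory satisfying (C) has a drift $m\neq0$ and*
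$$c\,n^\rho\le\max_{j\le n}|p_j-p_0-jm|\le C\,n^\rho\qquad\text{for all large }n.$$

In particular, $|p_n-p_0-nm|\ge c\,n^\rho$ for infinitely many $n$. As in Jay's proof, these times depend on the trajectory.

*Proof.* Let $J_l$ be the interval reached after $l$ turns of the loop. Then $A_l=M^{\mathsf T}$, every $l$ is good for a suitable $q$, and $\|B_l\|\asymp\lambda_1^l$. So Lemma 4 applies with $l_\pm=\log n/\log\lambda_1+O(1)$. By (2), it suffices to show that $\|B_l(f-\mu)\|\asymp|\lambda_2|^l$.

The upper bound holds because $\lambda_2$ is the simple dominant eigenvalue of $M^{\mathsf T}$ on the invariant hyperplane $a\cdot\varphi=0$.

For the lower bound, take $w\neq0$ with $Mw=\lambda_2w$. Since $w\cdot B_l\varphi=\lambda_2^l\,w\cdot\varphi$, we only need $w\cdot(f-\mu)\ne0$. The vector $u=w-(\sum_kw_k)a$ is nonzero and its coordinates sum to zero, so
$$w\cdot(f-\mu)=u\cdot f=\sum_ku_k\big(e^{ist_{k-1}}+e^{ist_k}\big).$$
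If $k$ is the largest index with $u_k\ne0$, the coefficient of $e^{ist_k}$ is $u_k$. This is therefore a nonzero entire function of $s$, and it has finitely many zeros in $[0,\pi]$. ∎
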